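\documentclass[pre,onecolumn,amsmath,amssymb]{revtex4}

\newcommand{\mS}{{\mathbb S}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\rd}{{\rm d}}
\newcommand{\ri}{{\rm i}}
\newcommand{\e}{{\rm e}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\one}{{\bf 1}}
\newcommand{\tc}{\theta_{\rm c}}
\newcommand{\ts}{\theta_{\rm s}}

\begin{document}

\title{Microscopic Second Law for Multi-Terminal Quantum Junctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}

We study the probability distribution of the entropy production operator in a Landauer-B\"uttiker steady state with $N$ terminals. For $N=2$ all its moments are known to be non-negative. For any time reversal invariant junction, bosonic or fermionic, we prove a fluctuation inequality which bounds each negative tail of the distribution by the opposite positive tail and implies that all moments are non-negative. It holds up to a dimensionless bias $\Delta_0\simeq 3.96$, independently of $N$, of the scattering matrix and of the density. For three terminals we show that positivity at all biases is equivalent to the symmetry of the transmission probabilities. From four terminals on a restriction on the bias cannot be avoided: an ordinary beam splitter can have negative moments at any bias above $\Delta_1\simeq 4.80$. The value $\Delta_1$ is proved to be the exact threshold in the low density limit.

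\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the entropy production in a quantum junction with $N$ terminals. The system is a star of semi-infinite leads $L_1,\dots,L_N$. The far end of $L_i$ is connected to a large reservoir $R_i$ with inverse temperature $\beta_i>0$ and chemical potential $\mu_i$. At the common vertex the particles are scattered by a unitary $N\times N$ matrix $\mS$. They can be bosons, as in networks of atomic waveguides, or fermions, as in junctions of quantum wires. Many basic devices require $N>2$: a circulator has three terminals and a beam splitter has four.

The steady transport in such systems is described by the scattering approach of Landauer \cite{L-57} and B\"uttiker \cite{B-86}. Nenciu \cite{N-07} proved that the mean entropy production in the Landauer-B\"uttiker (LB) state is non-negative for any $N$. Mintchev, Santoni and Sorba went beyond the mean value and determined, for $N=2$, the probability distribution generated by the entropy production operator at zero frequency. They showed that {\it all} its moments are non-negative, first for fermions \cite{MSS-17} and then for bosons \cite{MSS-18}, and proposed this property as a microscopic form of the second law. As explained in \cite{MS-20}, the reason is that with two terminals each negative value of the entropy production is less probable than its opposite. To our knowledge, the sign of the higher odd moments has not been determined for $N>2$.

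The question is not settled by the fluctuation theorem. If the entropy production is defined through two projective measurements, time reversal invariance gives $p(-\sigma)=\e^{-\sigma}p(\sigma)$ \cite{EHM-09}, from which bounds on moments and tails follow \cite{MK-10,S-21}. Recent studies of the entropy production statistics in scattering theory \cite{TKAS-26,LLR-26} concern this counting distribution. The distribution of the {\it operator} is a different object, which in general violates the fluctuation relation \cite{AN-05,JOPP-11}. The uncertainty relations of \cite{BS-25} do cover many terminals, but involve only mean values and noise.

We treat below the operator distribution for arbitrary $N$ and both statistics. The results are stated in the next section and the model is defined in section III. Section IV contains the proof of the main inequality. Section V deals with junctions in which no restriction on the bias is needed, and section VI with the critical bias. Section VII collects some consequences and open problems.

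\section{General framework and results}

We set $\hbar=k_{\rm B}=1$ and work at fixed energy $\omega\geq 0$. The reservoirs enter through the dimensionless parameters $\gamma_i$, whose spread $\Delta$ will be called the {\it bias}:
\begin{equation}
\gamma_i=\beta_i(\omega-\mu_i)\, ,\qquad \Delta=\max_i\gamma_i-\min_i\gamma_i\, .
\label{bias}
\end{equation}
For bosons we assume $\mu_i<0$, so that $\gamma_i>0$. Let $\varrho(\sigma)$ be the entropy production distribution, defined in (\ref{def}) below. We denote by $\M_n$ its moments, and by $P_+(s)$ and $P_-(s)$ the probabilities that $\sigma>s$ and $\sigma<-s$ respectively. The property at the centre of our analysis is the {\it tail inequality}
\begin{equation}
P_-(s)\leq P_+(s)\, ,\qquad \forall\; s\geq 0\, .
\label{tail}
\end{equation}
It implies the bound $\M_n\geq 0$ of \cite{MSS-17,MSS-18} in the stronger form
\begin{equation}
0\leq \M_1\leq \M_3^{1/3}\leq \M_5^{1/5}\leq\cdots\, .
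\label{chain}
\end{equation}

In order to state the results we introduce the functions
\begin{eqnarray}
\tc&=&\int_0^1\rd y\,\cos\left(\nu\sqrt{1-y^2}\right)=1-\frac{\nu^2}{3}+\frac{\nu^4}{45}-\frac{\nu^6}{1575}+\frac{\nu^8}{99225}-\cdots\, ,
\label{tc}\\
\ts&=&\int_0^1\rd y\,\frac{\sin\left(\nu\sqrt{1-y^2}\right)}{\nu\sqrt{1-y^2}}=1-\frac{\nu^2}{9}+\frac{\nu^4}{225}-\cdots
\label{ts}
\end{eqnarray}
of $\nu=\Delta/2$. For $0\leq\Delta\leq 2\pi$ one has $\ts>0$ and $\ts\geq\tc$, while $\tc$ is decreasing and has a single zero $\Delta_0$. The alternating series (\ref{tc}) gives
\begin{equation}
3.95<\Delta_0<3.96\, .
\end{equation}
We shall prove the following three statements, each valid for bosons and for fermions.

\medskip

(A) {\it Fluctuation inequality.} Let $N$ be arbitrary, let the junction be time reversal invariant, $\mS^T=\mS$, and let $\Delta\leq\Delta_0$. Then for all $s\geq0$
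\begin{equation}
P_-(s)\leq\left[\epsilon+(1-\epsilon)\,\e^{-\alpha s}\right]P_+(s)\, ,\qquad
\epsilon=1-\frac{\tc}{\ts}\in[0,1]\, ,\qquad \alpha=\frac{\tc+\ts}{2}>0\, .
\label{main}
\end{equation}
In particular (\ref{tail}) and (\ref{chain}) hold. If $\mS$ is not symmetric, (\ref{tail}) and (\ref{chain}) hold in the same range of $\Delta$ for the average of the distributions associated with $\mS$ and $\mS^T$.

\medskip

(B) {\it Arbitrary bias.} The inequalities (\ref{tail},\ref{chain}) hold for every $\Delta$ if $N=3$ and $|\mS_{ij}|=|\mS_{ji}|$. They also hold for every $\Delta$, $N$ and $\mS$ if the $\gamma_i$ take only two values. Conversely, if $|\mS_{ij}|\neq|\mS_{ji}|$ for some pair of leads, then $\M_3<0$ for suitable reservoirs with arbitrarily small bias.

\medskip

(C) {\it Critical bias.} Let $\Delta_1\simeq 4.80$ be the positive solution of
\begin{equation}
\frac{\Delta_1}{4}\tanh\frac{\Delta_1}{4}=1\, .
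\label{D1}
\end{equation}
For any $N$, $\mS^T=\mS$ and $\Delta\leq\Delta_1$, the leading terms of $P_+(s)-P_-(s)$ and of $\M_n$ in the low density expansion are non-negative. For every $N\geq4$ there are junctions with $\mS^T=\mS$, with bias arbitrarily close to any given value above $\Delta_1$, and with a negative odd moment at all sufficiently low densities.

\medskip

The constants in (\ref{main}) depend only on the bias. For small $\Delta$ both $\epsilon$ and $1-\alpha$ equal $\Delta^2/18+O(\Delta^4)$, so the square bracket tends to the factor $\e^{-s}$ that an exact fluctuation relation would give. At $\Delta=1$ one still has $\epsilon\simeq0.056$ and $\alpha\simeq0.945$. The range of (A) extends far beyond linear response, since the Boltzmann factors of the reservoirs may differ by a factor $\e^{\Delta_0}>50$.

Statement (B) contains the results of \cite{MSS-17,MSS-18} as the case $N=2$ and settles the case $N=3$ completely. Together with (C) it shows that neither hypothesis of (\ref{main}) can be dropped, and that $\Delta_0$ cannot be replaced by a number larger than $\Delta_1$.

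\section{The multi-terminal junction}

\subsection{The model}

We consider the Schr\"odinger junction of \cite{MSS-18} with $N$ leads. The particles are free in the bulk and interact with the vertex through a self-adjoint boundary condition. Within this family \cite{KS-00} every unitary matrix occurs as the scattering matrix at a prescribed positive energy, and every Hermitian unitary matrix occurs as an energy independent scattering matrix.

At energy $\omega$ the modes arriving from the reservoirs are described by $N$ bosonic ($\kappa=1$) or fermionic ($\kappa=-1$) oscillators $a_i$. The modes leaving the vertex are $b_i=\sum_j\mS_{ij}a_j$. In the LB state each incoming mode is in equilibrium with its own reservoir,
\begin{equation}
\langle\,\cdots\rangle=\frac{1}{Z}\,\Tr\left[\e^{-K}\cdots\right]\, ,\qquad K=\sum_i\gamma_i\,a_i^*a_i\, ,\qquad Z=\Tr\,\e^{-K}\, .
\end{equation}
Here $\Tr$ is the trace in Fock space. The trace of a one-particle matrix is denoted by $\tr$.

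\subsection{Entropy production distribution}

The zero frequency particle current leaving $R_i$ is $a_i^*a_i-b_i^*b_i$, and each particle carries the heat $\omega-\mu_i$. The entropy production operator at energy $\omega$ is therefore
\begin{equation}
\Sigma=\sum_i\gamma_i\,(b_i^*b_i-a_i^*a_i)=\sum_{i,j}a_i^*J_{ij}a_j\, ,
\end{equation}
where
\begin{equation}
J=B-A\, ,\qquad A={\rm diag}(\gamma_1,\dots,\gamma_N)\, ,\qquad B=\mS^*A\,\mS\, .
\end{equation}
We define $\varrho$ as the spectral distribution of $\Sigma$,
\begin{equation}
\chi(\lambda)=\int\rd\sigma\,\e^{\ri\lambda\sigma}\varrho(\sigma)=\langle\e^{\ri\lambda\Sigma}\rangle\, ,\qquad \M_n=\langle\Sigma^n\rangle\, .
\label{def}
\end{equation}
For $N=2$ one has $\Sigma=(\gamma_2-\gamma_1)(a_1^*a_1-b_1^*b_1)$, and (\ref{def}) is the trace representation of the distribution studied in \cite{MSS-18}. The standard formula for traces of exponentials of bilinear operators \cite{K-03} gives
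\begin{equation}
\chi(\lambda)=\det\left[1-\kappa D\left(\e^{\ri\lambda J}-1\right)\right]^{-\kappa}\, ,\qquad D=d(A)\, ,\qquad d(\gamma)=\frac{1}{\e^{\gamma}-\kappa}\, .
\label{det}
\end{equation}

The probabilities $T_{ij}=|\mS_{ij}|^2$ form a doubly stochastic matrix. From $\tr(A^kB^l)=\sum_{i,j}T_{ij}\gamma_i^l\gamma_j^k$ one obtains
\begin{equation}
\tr\, J=0\, ,\qquad \tr\, J^2=\sum_{i,j}T_{ij}(\gamma_i-\gamma_j)^2\, ,\qquad
\tr\, J^3=3\sum_{i<j}(T_{ij}-T_{ji})\,\gamma_i\gamma_j(\gamma_j-\gamma_i)\, .
\label{traces}
\end{equation}
We shall also use Nenciu's bound \cite{N-07}, whose proof we recall. A primitive $\Phi$ of $d$ is strictly concave, and hence
\begin{equation}
\M_1=\tr(DJ)=\sum_{i,j}T_{ij}\,d(\gamma_j)(\gamma_i-\gamma_j)\geq\sum_{i,j}T_{ij}\left[\Phi(\gamma_i)-\Phi(\gamma_j)\right]=0\, .
\label{mean}
\end{equation}
By (\ref{traces}), equality holds only if $J=0$.

\subsection{Time reversal}

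It is convenient to interpolate between the incoming and the outgoing modes by setting
\begin{equation}
A_t=(1-t)A+tB\, ,\qquad K_t=K+t\Sigma=\sum_{i,j}a_i^*(A_t)_{ij}a_j\, ,\qquad 0\leq t\leq1\, .
\end{equation}
The map $M\mapsto\overline{\mS M\mS^*}$ is the conjugation by an anti-unitary operator. It sends $B[\mS]$ to $A$ and $A$ to $B[\mS^T]$. It therefore sends $A_t[\mS]$ to $A_{1-t}[\mS^T]$ and $J[\mS]$ to $-J[\mS^T]$. Lifting this operator to the Fock space we find, for any real function $g$,
\begin{equation}
\Tr\left[\e^{-K_t}g(\Sigma)\right]_{\mS}=\Tr\left[\e^{-K_{1-t}}g(-\Sigma)\right]_{\mS^T}\, .
\label{rev}
\end{equation}
This identity holds separately in each sector with a fixed number of particles.

\subsection{From tails to moments}

Let us show that (\ref{tail}) implies (\ref{chain}). If (\ref{tail}) holds, the function $\psi=P_+-P_-$ takes values in $[0,1]$, and for odd $n$
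\begin{equation}
\M_n=n\int_0^\infty\rd s\,s^{n-1}\psi(s)\geq0\, .
\end{equation}
Take an odd $l<n$ and put $c=\M_l^{1/l}$. Denoting indicator functions by $\one$, one has
\begin{equation}
\frac{\M_n-c^n}{n}=\int_0^\infty\rd s\,s^{l-1}\left(s^{n-l}-c^{n-l}\right)\left[\psi(s)-\one(s<c)\right]\geq0\, ,
\end{equation}
because the last two factors are both non-positive for $s<c$ and both non-negative for $s>c$. This proves (\ref{chain}). In view of (\ref{mean}), all moments are then strictly positive unless $\Sigma=0$.

\section{The fluctuation inequality}

For general $N$ the determinant (\ref{det}) does not yield $\varrho$ in a useful form. We follow instead the tails of $\Sigma$ along the family $\e^{-K_t}$. If $K$ and $\Sigma$ commuted, increasing $t$ would multiply the weight of the value $\sigma$ by $\e^{-t\sigma}$ and (\ref{tail}) would be immediate. The effect of the commutator is controlled by the fact that $\Sigma$ moves one particle at a time. Its Bohr frequencies with respect to $K_t$ are thus bounded by $\Delta$, however many particles and leads there are.

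\subsection{An elementary trace bound}

Let $\Sigma$ be a Hermitian matrix and $X$ an arbitrary matrix of the same size. Let $f$ be an odd non-decreasing function and $g$ a real function with $|g|\leq|f|$. Then
\begin{equation}
\left|\Tr\left[(X\Sigma X^*+X^*\Sigma X)\,g(\Sigma)\right]\right|\leq\Tr\left[(XX^*+X^*X)\,\Sigma f(\Sigma)\right]\, .
\label{elem}
\end{equation}
In fact, in an eigenbasis of $\Sigma$ the two traces read
\begin{equation}
\sum_{j,l}|X_{jl}|^2\left[\sigma_l\,g(\sigma_j)+\sigma_j\,g(\sigma_l)\right]\qquad{\rm and}\qquad
\sum_{j,l}|X_{jl}|^2\left[\,|\sigma_j|f(|\sigma_j|)+|\sigma_l|f(|\sigma_l|)\right]\, .
\end{equation}
The modulus of the first square bracket is at most $|\sigma_l|f(|\sigma_j|)+|\sigma_j|f(|\sigma_l|)$. This does not exceed the second square bracket, by the rearrangement inequality $(|\sigma_j|-|\sigma_l|)[f(|\sigma_j|)-f(|\sigma_l|)]\geq0$.

\subsection{A sampling formula}

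The second ingredient is a variant of the classical interpolation formulae behind Bernstein's inequality for band-limited functions (see e.g. \cite{Boas}). Let $0<\nu<\pi$ and $0\leq y<1$, and put $u=\sqrt{1-y^2}$ and $\xi=\nu u$. We claim that for all real $x$ with $|x|\leq\nu$
\begin{equation}
\cosh(xy)=\frac{\sin\xi}{\xi}\cosh x+\sum_{k=1}^\infty(-1)^{k+1}w_k\cos(xz_k)\, ,
\label{samp}
\end{equation}
where
\begin{equation}
z_k=\sqrt{\frac{k^2\pi^2}{\nu^2}-1}\, ,\qquad w_k=\frac{2\xi\sin\xi}{k^2\pi^2-\xi^2}\, ,\qquad \sum_{k=1}^\infty w_k=\frac{\sin\xi}{\xi}-\cos\xi\, .
\label{weights}
\end{equation}
The nodes $z_k$ are real, the weights $w_k$ are positive, and neither depends on $x$. The sum in (\ref{weights}) is the partial fraction expansion of $\cot\xi$.

For proving (\ref{samp}) we consider the even entire function $G(\zeta)=\cos(x\sqrt{\zeta^2-1})$. Since $(\sqrt{\zeta^2-1}-\zeta)(\sqrt{\zeta^2-1}+\zeta)=-1$, one of the two values of the root lies within distance $1$ from $\zeta$. Therefore
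\begin{equation}
|G(\zeta)|\leq\e^{\nu(|{\rm Im}\,\zeta|+1)}\, .
\end{equation}
It follows that $G(\zeta)/\sin\nu\zeta$ is uniformly bounded on the boundaries of the squares with vertices $(\pm1\pm\ri)(l+\frac12)\pi/\nu$, $l=1,2,\dots$ The integral of $G(\zeta)/[(\zeta^2-u^2)\sin\nu\zeta]$ along these contours tends to zero. The residues at $\pm u$ and at $k\pi/\nu$ thus add up to zero:
\begin{equation}
\frac{G(u)}{u\sin\xi}+\sum_{k=-\infty}^\infty\frac{(-1)^k\,\nu\,G(k\pi/\nu)}{k^2\pi^2-\xi^2}=0\, .
\end{equation}
Inserting $G(u)=\cosh(xy)$, $G(0)=\cosh x$ and $G(\pm k\pi/\nu)=\cos(xz_k)$ for $k\geq1$, one gets (\ref{samp}).

\subsection{A differential inequality}

Let $0<\Delta<2\pi$, and let $f$ and $g$ be bounded functions as in (\ref{elem}). We now prove that
\begin{equation}
-\frac{\rd}{\rd t}\Tr\left[\e^{-K_t}g(\Sigma)\right]\geq\ts\,\Tr\left[\e^{-K_t}\Sigma\,g(\Sigma)\right]-(\ts-\tc)\,\Tr\left[\e^{-K_t}\Sigma f(\Sigma)\right]\, .
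\label{key}
\end{equation}
The left hand side is the Duhamel two-point function of $\Sigma$ and $g(\Sigma)$. The familiar lower bound on such functions \cite{DLS-78} concerns two equal arguments and does not apply here.

Both $K_t$ and $\Sigma$ conserve the particle number. We work first in the $m$-particle sector, which is finite dimensional, and proceed in four steps.

(i) The spectra of $A$ and $B$ lie in $[\min\gamma_i,\max\gamma_i]$, and so does the spectrum of their convex combination $A_t$. Let $\Pi_E$ be the spectral projections of $K_t$. In the occupation number basis built on the eigenvectors of $A_t$, the bilinear operator $\Sigma$ transfers at most one particle from one level to another. Hence
\begin{equation}
\Pi_E\,\Sigma\,\Pi_{E'}=0\qquad{\rm for}\quad|E-E'|>\Delta\, .
\label{band}
\end{equation}

(ii) Introduce the entire function
\begin{equation}
F(z)=\sum_{E,E'}\e^{-(E+E')/2}\cos\left[\frac{z(E-E')}{2}\right]\Tr\left[\Pi_E\Sigma\,\Pi_{E'}\,g(\Sigma)\right]\, .
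\end{equation}
Exchanging $E$ and $E'$ conjugates the trace, so $F$ is real on the real and on the imaginary axis. Since $\Sigma$ commutes with $g(\Sigma)$,
\begin{equation}
F(\ri)=\Tr\left[\e^{-K_t}\Sigma\,g(\Sigma)\right]\, .
\label{Fi}
\end{equation}
Moreover, Duhamel's formula gives
\begin{equation}
-\frac{\rd}{\rd t}\Tr\left[\e^{-K_t}g(\Sigma)\right]=\int_0^1\rd p\,\Tr\left[\e^{-pK_t}\Sigma\,\e^{-(1-p)K_t}g(\Sigma)\right]=\int_0^1\rd y\,F(\ri y)\, ,
\label{duh}
\end{equation}
because in both integrals the term $(E,E')$ carries the factor $\e^{-(E+E')/2}\sinh(x)/x$ with $x=(E-E')/2$.

(iii) For real $z$ put $X=\e^{-(1+\ri z)K_t/2}$. Then $XX^*=X^*X=\e^{-K_t}$ and $2F(z)=\Tr[(X\Sigma X^*+X^*\Sigma X)g(\Sigma)]$. The bound (\ref{elem}) implies
\begin{equation}
|F(z)|\leq\Tr\left[\e^{-K_t}\Sigma f(\Sigma)\right]\, ,\qquad z\in{\mathbb R}\, .
\label{Freal}
\end{equation}

(iv) Because of (\ref{band}), the formula (\ref{samp}) with $\nu=\Delta/2$ applies to every non-vanishing term of $F(\ri y)$. Using (\ref{weights},\ref{Freal}) one finds
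\begin{equation}
F(\ri y)=\frac{\sin\xi}{\xi}F(\ri)+\sum_{k=1}^\infty(-1)^{k+1}w_kF(z_k)\geq\frac{\sin\xi}{\xi}F(\ri)-\left(\frac{\sin\xi}{\xi}-\cos\xi\right)\Tr\left[\e^{-K_t}\Sigma f(\Sigma)\right]\, .
\end{equation}
Integrating over $y$ and recalling (\ref{tc},\ref{ts},\ref{Fi},\ref{duh}), we obtain (\ref{key}) in the $m$-particle sector.

It remains to sum over $m$. For fermions the sum is finite. For bosons the dimension of the sector grows polynomially in $m$, while $\|\Sigma\|\leq m\Delta$ and $K_t\geq m\min\gamma_i$ there. All the series, including the differentiated one, therefore converge uniformly in $t$. This completes the proof of (\ref{key}).

\subsection{Proof of the fluctuation inequality}

For $\Delta=0$ one has $\Sigma=0$ and there is nothing to prove. Let $0<\Delta\leq\Delta_0$, so that $\tc\geq0$. Fix $s\geq0$ and define
\begin{equation}
Q_\pm(t)=\Tr\left[\e^{-K_t}\one(\pm\Sigma>s)\right]\, ,\qquad W_\pm(t)=\Tr\left[\e^{-K_t}|\Sigma|\,\one(\pm\Sigma>s)\right]\geq s\,Q_\pm(t)\, .
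\end{equation}
We apply (\ref{key}) with $f(\sigma)=\one(\sigma>s)-\one(\sigma<-s)$, choosing first $g=f$ and then $g(\sigma)=-\one(\sigma<-s)$. The result is
\begin{eqnarray}
Q_-'-Q_+'&\geq&\tc\,(W_++W_-)\, ,
\label{d1}\\
Q_-'&\geq&\tc W_--(\ts-\tc)W_+\, .
\label{d2}
\end{eqnarray}
According to (\ref{d1}) the difference $Q_+-Q_-$ is non-increasing. On the other hand $Q_\pm(0)=ZP_\pm(s)|_{\mS}$, and (\ref{rev}) gives $Q_\pm(1)=ZP_\mp(s)|_{\mS^T}$. Consequently
\begin{equation}
\left[P_+(s)-P_-(s)\right]_{\mS}+\left[P_+(s)-P_-(s)\right]_{\mS^T}\geq0\, ,
\end{equation}
which is the last assertion of (A).

Assume now that $\mS^T=\mS$. Then (\ref{rev}) implies $Q_-(t)=Q_+(1-t)$. Since $\e^{-K_t}$ is strictly positive, either both $Q_\pm$ vanish identically, in which case (\ref{main}) is trivial, or both are positive for all $t$. In the latter case we set $r=Q_-/Q_+$. One has $r(1/2)=1$ and, by the monotonicity of $Q_+-Q_-$, $0<r\leq1$ on $[0,1/2]$. On this interval we multiply (\ref{d1}) by $r$ and (\ref{d2}) by $1-r$ and add them:
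\begin{equation}
Q_+\,r'=Q_-'-r\,Q_+'\geq\tc W_-+\ts(r-\epsilon)W_+\, .
\end{equation}
Wherever $r>\epsilon$ we can use $W_\pm\geq sQ_\pm$ and find
\begin{equation}
r'\geq s\left[\tc\,r+\ts(r-\epsilon)\right]\geq2\alpha s\,(r-\epsilon)\, .
\label{ode}
\end{equation}
If $r(0)\leq\epsilon$, the bound (\ref{main}) holds. If $r(0)>\epsilon$, then (\ref{ode}) keeps $r$ above $\epsilon$ on the whole interval, and integration from $0$ to $1/2$ gives
\begin{equation}
1-\epsilon\geq\left[r(0)-\epsilon\right]\e^{\alpha s}\, .
\end{equation}
Since $r(0)=P_-(s)/P_+(s)$, this is (\ref{main}), and statement (A) is proved.

\section{Junctions at arbitrary bias}

\subsection{Three terminals}

Let $N=3$ and $T_{ij}=T_{ji}$. By (\ref{traces}) both $\tr\,J$ and $\tr\,J^3$ vanish. The determinant of a traceless $3\times3$ matrix is one third of the trace of its cube, so the eigenvalues of $J$ are $0$ and $\pm\sigma_0$, with
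\begin{equation}
\sigma_0^2=\sum_{i<j}T_{ij}(\gamma_i-\gamma_j)^2\, .
\end{equation}
Although the reservoirs define three differences $\gamma_i-\gamma_j$, the entropy is thus produced in multiples of a single quantum. For $N=2$ the eigenvalues are $\pm\sigma_0$ for any $\mS$, and what follows applies as well.

We may assume $\sigma_0>0$. Let $D_{++}$, $D_{--}$ and $D_{+-}$ be the matrix elements of $D$ between the normalised eigenvectors of $J$ with eigenvalues $\pm\sigma_0$, and put $z=\e^{\ri\lambda\sigma_0}$. The determinant (\ref{det}) reduces to a $2\times2$ one. Using $(z-1)(z^{-1}-1)=-(z-1)-(z^{-1}-1)$ we get
\begin{equation}
\chi(\lambda)=\left[1-\kappa u_+(z-1)-\kappa u_-(z^{-1}-1)\right]^{-\kappa}\, ,\qquad
u_\pm=D_{\pm\pm}+\kappa\left(D_{++}D_{--}-|D_{+-}|^2\right)\, .
\label{chi3}
\end{equation}
Hence $\varrho(\sigma)=\sum_kp_k\,\delta(\sigma-k\sigma_0)$. The mean value is $\sigma_0(u_+-u_-)$, so that $u_+>u_-$ by (\ref{mean}).

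For fermions (\ref{chi3}) gives $p_{\pm1}=u_\pm$ and $p_k=0$ for $|k|>1$, which implies (\ref{tail}).

For bosons $u_\pm>0$, since $D$ is positive definite. The numbers
\begin{equation}
n_\pm=\frac12\left[\sqrt{1+2(u_++u_-)+(u_+-u_-)^2}-1\pm(u_+-u_-)\right]
\end{equation}
satisfy $n_+>n_->0$ and $n_\pm(1+n_\mp)=u_\pm$. Therefore $\chi^{-1}=[1-n_+(z-1)][1-n_-(z^{-1}-1)]$, which means that $\sigma/\sigma_0$ is distributed as the difference of two independent geometric variables with mean values $n_\pm$. Explicitly,
\begin{equation}
p_{\pm k}=\frac{q_\pm^k}{1+n_++n_-}\, ,\qquad q_\pm=\frac{n_\pm}{1+n_\pm}\, ,\qquad k=0,1,\dots
\label{geom}
\end{equation}
Since $q_+>q_-$, we obtain (\ref{tail}) again. For $N=2$ equation (\ref{geom}) is an elementary form of the hypergeometric probabilities of \cite{MSS-18}.

Expanding $\ln\chi$ one sees in addition that for bosons even the cumulants
\begin{equation}
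{\mathcal C}_n=\sigma_0^n\sum_{k=1}^\infty k^{n-1}\left[q_+^k+(-1)^nq_-^k\right]
\label{cum}
\end{equation}
are all positive.

\subsection{Two reservoirs with many leads}

Suppose that the $\gamma_i$ take only two values, so that the leads split into two groups. By the polar (cosine-sine) decomposition \cite{B-97} one has $\mS=U\mS_0V$. Here the unitary matrices $U$ and $V$ do not mix the two groups, and $\mS_0$ is a direct sum of two-terminal scattering matrices and of fully reflecting leads. Since $U$ and $V$ commute with $A$, they drop out of (\ref{det}). Hence $\sigma$ is a sum of independent two-terminal variables, each of which obeys (\ref{tail}).

Now, (\ref{tail}) states that ${\rm Prob}(\sigma>s)\geq{\rm Prob}(-\sigma>s)$ for $s\geq0$. Taking limits from the left and passing to complementary events, one extends this inequality to $s<0$. Thus (\ref{tail}) means that $\sigma$ stochastically dominates $-\sigma$. Stochastic domination is preserved by sums of independent variables, so (\ref{tail}) holds for the whole junction.

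\subsection{Asymmetric transmission}

Let $N$ be arbitrary and $T_{ij}\neq T_{ji}$ for some pair of leads. Take $\gamma_i=\gamma+\delta x_i$ with $\gamma>0$ and $\delta$ small. Then $J=\delta J_x$, where $J_x$ is obtained from $J$ by the replacement $\gamma_i\mapsto x_i$. The monomials of $\tr\,J_x^3$ in (\ref{traces}) are all distinct, so this cubic polynomial is not identically zero. As it is odd, we can choose $x$ with $\tr\,J_x^3<0$.

At $\delta=0$ the occupation numbers of the eigenmodes of $J_x$ are independent and identically distributed. Their third cumulant is $d(1+\kappa d)(1+2\kappa d)>0$, where $d=d(\gamma)$. Since $\tr\,J_x=0$, the equilibrium mean value of $\Sigma/\delta$ vanishes and its third moment equals its third cumulant. The state depends smoothly on $\delta$, and hence
\begin{equation}
\M_3=\delta^3\,d(1+\kappa d)(1+2\kappa d)\,\tr\,J_x^3+O(\delta^4)\, ,
\end{equation}
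which is negative for small $\delta>0$. This completes the proof of (B). The mechanism at work is the known fact that a magnetic field can generate a third cumulant of the currents in equilibrium \cite{SU-08,NASB-10}.

\section{Critical bias at low density}

The low density limit is reached by the shift $\gamma_i\mapsto\gamma_i+\ell$ with $\ell\to\infty$, which leaves $J$ and $\Delta$ unchanged. Let $f$ be odd and polynomially bounded. The vacuum does not contribute to $\langle f(\Sigma)\rangle$, and for both statistics
\begin{equation}
\langle f(\Sigma)\rangle=\e^{-\ell}\,\tr\left[\e^{-A}f(J)\right]+O(\e^{-2\ell})\, ,
\label{dilute}
\end{equation}
where $A$ is the matrix before the shift. For $\mS^T=\mS$ the identity (\ref{rev}) in the one-particle sector gives
\begin{equation}
2\,\tr\left[\e^{-A}f(J)\right]=\tr\left[\left(\e^{-A}-\e^{-B}\right)f(B-A)\right]\, .
\label{sym}
\end{equation}

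\subsection{Positivity up to $\Delta_1$}

The first part of (C) follows from (\ref{dilute},\ref{sym}) and the following matrix inequality. If $A$ and $B$ are Hermitian matrices whose spectra lie in a common interval of length $\Delta_1$, then for every odd non-decreasing $f$
\begin{equation}
\tr\left[\left(\e^{-A}-\e^{-B}\right)f(B-A)\right]\geq0\, .
\label{matrix}
\end{equation}

In this subsection we set $\nu=\Delta_1/2$, so that (\ref{D1}) becomes
\begin{equation}
\e^\nu=\frac{\nu+2}{\nu-2}\, .
\label{crit}
\end{equation}
Adding the same constant to $A$ and $B$, we may assume that the interval is $[-2\nu,0]$. Then $R=\e^{-A_t}$ has eigenvalues $\e^{2y}$ with $0\leq y\leq\nu$. With $J=B-A$, Duhamel's formula can be written as
\begin{equation}
-\frac{\rd R}{\rd t}=\int_0^1\rd p\,R^pJR^{1-p}=\frac12(RJ+JR)-\frac12\int_0^1\rd p\,\left[R^p,[R^{1-p},J]\right]\, .
\label{dR}
\end{equation}
For $0<p<1$ we introduce
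\begin{equation}
c_p=\frac{\e^{2\nu p}-1}{\e^\nu+1}\, ,\qquad H_p=\frac{R^p-1}{c_p}-1\, ,\qquad V_p^\pm=\frac12\left(H_p\pm H_{1-p}\right)\, .
\end{equation}
These Hermitian matrices commute with each other, and therefore
\begin{equation}
\left[R^p,[R^{1-p},J]\right]=c_p\,c_{1-p}\left(\left[V_p^+,[V_p^+,J]\right]-\left[V_p^-,[V_p^-,J]\right]\right)\, .
\label{dc}
\end{equation}
For Hermitian $X$ the bound (\ref{elem}) with $g=f$ implies
\begin{equation}
0\leq\tr\left(\left[X,[X,J]\right]f(J)\right)\leq4\,\tr\left[X^2Jf(J)\right]\, .
\end{equation}
Using the lower bound for $V_p^-$ and the upper bound for $V_p^+$, we deduce from (\ref{dR},\ref{dc}) that
\begin{equation}
-\frac{\rd}{\rd t}\tr\left[Rf(J)\right]\geq\tr\left[\left(R-2\int_0^1\rd p\,c_p\,c_{1-p}\,(V_p^+)^2\right)Jf(J)\right]\, .
\label{low}
\end{equation}
Here $Jf(J)\geq0$ and, by (\ref{crit}),
\begin{equation}
\int_0^1\rd p\,c_p\,c_{1-p}=\frac{\e^{2\nu}+1-(\e^{2\nu}-1)/\nu}{(\e^\nu+1)^2}=\frac12\, .
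\end{equation}
It is thus enough to show that $(V_p^+)^2\leq R$.

Let $v$ be the value of $V_p^+$ on an eigenvector of $R$ with eigenvalue $\e^{2y}$. Clearly $v\geq-1\geq-\e^y$. For the upper bound we use the convexity of $\sinh$ on the positive axis and the inequality $(1-\e^{p(y-\nu)})(1-\e^{(1-p)(y-\nu)})\geq0$, which give
\begin{equation}
\frac{\e^{2py}-1}{\e^{2p\nu}-1}=\e^{p(y-\nu)}\frac{\sinh py}{\sinh p\nu}\leq\frac{y}{\nu}\,\e^{p(y-\nu)}\, ,\qquad
\e^{p(y-\nu)}+\e^{(1-p)(y-\nu)}\leq1+\e^{y-\nu}\, .
\end{equation}
Together with (\ref{crit}) these bounds yield
\begin{equation}
\e^y-v\geq1+\e^y-\frac{\e^\nu+1}{2\nu}\,y\left(1+\e^{y-\nu}\right)=1+\e^y-\frac{y}{\nu-2}-\frac{y\,\e^y}{\nu+2}\equiv\varphi(y)\, .
\end{equation}
Using (\ref{crit}) once more, one finds $\varphi(\nu)=\varphi'(\nu)=0$. Since $\varphi''(y)=\e^y(\nu-y)/(\nu+2)\geq0$ on $[0,\nu]$, the function $\varphi$ is non-negative there, and $|v|\leq\e^y$. The right hand side of (\ref{low}) is therefore non-negative, and integration over $t\in[0,1]$ proves (\ref{matrix}).

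\subsection{The beam splitter}

Let now $\nu>0$ be arbitrary, let $h={\rm diag}(-\nu,\nu)$, and let $j$ be a real symmetric $2\times2$ matrix. For small $\delta>0$ we choose an orthogonal matrix $O$ such that $O(h+\delta j)O^T$ is diagonal, and set
\begin{equation}
\mS=\begin{pmatrix}0&O^T\\ O&0\end{pmatrix}\, ,\qquad
A=\begin{pmatrix}h&0\\ 0&O(h+\delta j)O^T\end{pmatrix}\, .
\label{bs}
\end{equation}
This $\mS$ describes an ideal beam splitter with four ports. It is real and symmetric, so the junction is time reversal invariant. The bias is $2\nu+O(\delta)$ and $J=\delta j\oplus(-\delta\,OjO^T)$. For any odd $f$ one has
\begin{equation}
\tr\left[\e^{-A}f(J/\delta)\right]=\tr\left[\left(\e^{-h}-\e^{-h-\delta j}\right)f(j)\right]=\delta\,C[f]+O(\delta^2)\, ,
\end{equation}
where, by Duhamel's formula,
\begin{equation}
C[f]=\e^\nu j_{11}f(j)_{11}+\e^{-\nu}j_{22}f(j)_{22}+\frac{2\sinh\nu}{\nu}\,j_{12}f(j)_{12}\, .
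\label{C}
\end{equation}
If $C[f]\neq0$, we can take first $\delta$ small and then $\ell$ large in (\ref{dilute}), so that $\langle f(\Sigma/\delta)\rangle$ has the sign of $C[f]$. We consider three choices.

(i) {\it The threshold.} Let $j={\bf u}{\bf u}^T-q\,{\bf v}{\bf v}^T$ with $0<q<1$, where ${\bf u}=(1,\e^{\nu/2})^T/\sqrt{1+\e^\nu}$ and ${\bf v}$ is a unit vector orthogonal to ${\bf u}$. For $n\to\infty$ one has $j^n\to{\bf u}{\bf u}^T$. For $q\to1$ one has $j_{22}=-j_{11}=\tanh(\nu/2)$ and $j_{12}=1/\cosh(\nu/2)$. Equation (\ref{C}) then gives
\begin{equation}
\lim_{q\to1}\,\lim_{n\to\infty}C[\sigma^n]=\tanh\frac{\nu}{2}\left(\frac{2}{\nu}-\tanh\frac{\nu}{2}\right)\, ,
\end{equation}
which is negative precisely when $2\nu>\Delta_1$. For such $\nu$, choosing $q$ close to $1$ and then a large odd $n$, we obtain $\M_n<0$ at all sufficiently low densities. Adding fully reflecting leads extends the example to $N>4$. This completes the proof of (C) and shows that the constant $\Delta_1$ in (\ref{matrix}) is optimal.

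(ii) {\it Any odd order.} Fix an odd $n\geq3$ and take $j_{11}=x$, $j_{12}=1$ and $j_{22}=-1$. At $x=0$ the element $(j^n)_{11}$ is minus the $(n-1)$-th Fibonacci number. Hence $j_{11}(j^n)_{11}<0$ for small $x>0$. Since $\e^{-\nu}C[\sigma^n]\to j_{11}(j^n)_{11}$ for $\nu\to\infty$, we get $\M_n<0$ at large bias. For $N\geq4$ the mean value is therefore the only odd moment whose sign is fixed at all biases.

(iii) {\it Individual probabilities.} Take $j={\bf u}{\bf u}^T-q\,{\bf v}{\bf v}^T$ with ${\bf u}=(1,1)^T/\sqrt2$ and ${\bf v}=(1,-1)^T/\sqrt2$, and let $f(\sigma)=\one(\sigma=-q)-\one(\sigma=q)$. Then $f(j)={\bf v}{\bf v}^T$ and
\begin{equation}
\lim_{q\to0}C[f]=\frac12\left(\cosh\nu-\frac{\sinh\nu}{\nu}\right)>0
\end{equation}
for every $\nu>0$. For small $q$ the negative value $-\delta q$ is thus {\it more} probable than $\delta q$. The domination value by value, which explains the two-terminal result \cite{MS-20}, fails for four terminals at arbitrarily small bias. This is why (A) has to be formulated in terms of tails.

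\section{Discussion}

We have shown that the microscopic second law of \cite{MSS-17,MSS-18} extends, in the stronger form (\ref{tail},\ref{chain}), to time reversal invariant junctions with any number of terminals. Up to three terminals it holds at any bias. From four terminals on it holds for $\Delta\leq\Delta_0$, where it takes the quantitative form (\ref{main}), and it can fail above $\Delta_1$.

These are statements at fixed energy. If all reservoirs have the same temperature, the bias does not depend on $\omega$. The integrated quantities $\int_0^\infty\rd\omega\,\M_n(\omega)/2\pi$ considered in \cite{MSS-18} are then non-negative for every time reversal invariant junction with $\beta(\max\mu_i-\min\mu_i)\leq\Delta_0$. The counterexamples survive the integration as well. The matrix $\mS$ in (\ref{bs}) is Hermitian and can be taken independent of the energy, and at equal temperatures raising $\omega$ only increases $\ell$. For sufficiently negative chemical potentials $\M_n(\omega)$ is then negative for all $\omega\geq0$. With unequal temperatures the bias grows at high energy, and (A) covers only the energies with $\Delta(\omega)\leq\Delta_0$.

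The proof of (A) does not use the fact that $\mS$ is an on-shell scattering matrix. It applies equally to free particles on a finite lattice with a real one-particle Hamiltonian $H$, prepared in a product of Gibbs states with real $A=\bigoplus_i\beta_i(H_i-\mu_i)$ (positive for bosons). In a real eigenbasis of $A$ the propagator $\e^{-\ri H\tau}$ is symmetric and plays the role of $\mS$. If the spectral width of $A$ does not exceed $\Delta_0$, the operator describing the entropy produced up to any {\it finite} time $\tau$ obeys (\ref{main}), whatever the size of the lattice.

Two questions remain open. The first concerns the interval $\Delta_0<\Delta\leq\Delta_1$, in which we have established positivity only to leading order in the density. The largest bias up to which (\ref{tail}) holds at all densities lies between $\Delta_0$ and $\Delta_1$, but we have not determined it. The second is whether the positivity of the bosonic cumulants (\ref{cum}) persists for $N\geq4$ in a range of biases independent of $N$.

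\end{document}
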